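\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of a dimension distortion theorem]
{A short proof of the Rajala--Zapadinskaya--Z\"urcher dimension distortion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rajala, Zapadinskaya and Z\"urcher proved, under three different hypotheses, that a map with $|Df|^n\log^\lambda(e+|Df|)\in L^1_{\rm loc}$ sends sets of dimension less than $n$ to null sets for a gauge $s^n\log^\gamma(1/s)$. We derive all three cases from one elementary covering lemma. The proof uses no Jacobian, inverse map or maximal theorem. It also removes the hypothesis on the inverse in the homeomorphic case and gains a logarithm in the monotone case. A supplement finds the optimal exponent in the remaining case.
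\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$. Write
\[
\Phi(s)=s^n\log^\lambda(e+s),\qquad h_\gamma(s)=s^n\log^\gamma(1/s),
\]
and let $\cH^h$ be the Hausdorff measure with gauge $h$. A continuous map is \emph{monotone} if, on every closed ball in $\Omega$, each component attains its maximum and its minimum on the boundary. We prove the main theorem of \cite{RZZ}.

\begin{theorem}[Rajala--Zapadinskaya--Z\"urcher]\label{main}
Let $f\in W^{1,1}_{\rm loc}(\Omega,\R^n)$ be continuous, with $\Phi(|Df|)\in L^1_{\rm loc}(\Omega)$. Let $E\subset\Omega$ satisfy $\dim_{\cH}E<n$. Then $\cH^{h_\gamma}(f(E))=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda>n-1$ and $\gamma<\lambda-n+1$;
\item[(ii)] $f$ is monotone, $\lambda>0$ and $\gamma\le\lambda$;
\item[(iii)] $f$ is a homeomorphism, $f^{-1}\in W^{1,p}_{\rm loc}(f(\Omega),\R^n)$ for some $p>n-1$, $\lambda>-1$ and $\gamma\le\lambda+1$.
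\end{enumerate}
\end{theorem}

\subsection*{Previous results and proofs}
The planar predecessors of Theorem~\ref{main} are due to Koskela, Zapadinskaya and Z\"urcher \cite{KZZ1,KZZ2} and to Rajala \cite{R}.

In \cite{RZZ}, cases (i) and (ii) are reduced to a Rad\'o--Reichelderfer condition by a Besicovitch covering argument. That condition is verified by a theorem of Kauhanen, Koskela and Mal\'y \cite{KKM} in case (i), and by an oscillation estimate and an Orlicz maximal theorem in case (ii). Case (iii) has a separate proof. It combines a pointwise H\"older estimate for $f^{-1}$, a theorem on the sign of the Jacobian, the higher integrability of the Jacobian, and the covering argument of \cite{R}. The exponent in (iii) is sharp by an example of Herron and Koskela \cite{HK}. The sharpness of (i) and (ii) is left open in \cite{RZZ}.

The general Orlicz theory of Cianchi, Korobkov and Kristensen \cite{CKK} gives another proof of (i) and adds the endpoint $\gamma=\lambda-n+1$. It requires $\lambda>n-1$ and gives neither (ii) nor (iii). Related estimates for spheres and porous sets are in \cite{KK,K}.

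\subsection*{What is new}
Sections 2 and 3 contain the whole proof of Theorem~\ref{main}. It consists of one covering lemma and two choices of a weight. Cases (ii) and (iii) merge into the single stronger case
\begin{enumerate}
\item[(M)] \emph{$f$ is monotone, $\lambda\ge-1$ and $\gamma\le\lambda+1$.}
\end{enumerate}
This contains (iii) because a homeomorphism is an open map into $\R^n$, so its components have no local extrema. In particular, no hypothesis on $f^{-1}$ is needed.

The idea is to cover $E$ by the largest balls on which $f$ stretches by a factor $t$. It is enough to use one level $t$ from each of a sequence of blocks $[T,T^2]$. Choosing the cheapest level in each block gains a factor $\log t$. This replaces the higher integrability of the Jacobian.

Section 4 is not needed for Theorem~\ref{main}. It improves (i) to $\gamma\le\lambda$ and shows that this is optimal. Thus neither (i) nor (ii) was sharp. I have not found this improvement, or (M), in the literature.

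\subsection*{Tools}
Balls are closed. Apart from basic properties of Hausdorff measures and Sobolev functions, we use three textbook facts.

\smallskip\noindent
\emph{The $5r$-lemma} \cite[Theorem 2.1]{M}. A family of balls in $\R^n$ with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family.

\smallskip\noindent
\emph{Morrey's inequality on spheres.} If $p>n-1$ and $u$ is continuous and of class $W^{1,p}$ near $B(x,R)$, then for almost every $\rho<R$,
\begin{equation}\label{morrey}
\bigl(\osc_{\partial B(x,\rho)}u\bigr)^p\le C\rho^{p-n+1}\int_{\partial B(x,\rho)}|Du|^p\,d\cH^{n-1}.
\end{equation}
For smooth $u$ this is Morrey's inequality in dimension $n-1$; see \cite[Chapter 7]{GT}. Mollification and Fubini's theorem give the general case.

\smallskip\noindent
\emph{The potential estimate} \cite[Lemma 7.16]{GT}. If $v$ is of class $W^{1,1}$ on a ball $B$ and has mean value $v_B$, then for almost every $z\in B$,
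\begin{equation}\label{riesz}
|v(z)-v_B|\le C\int_B|Dv(y)|\,|y-z|^{1-n}\,dy .
\end{equation}

\section{The covering lemma}

We begin with routine reductions. The conclusion gets stronger as $\gamma$ grows, so we assume $\gamma\ge0$. We replace $h_\gamma$ by
\[
h(s)=s^n\log^\gamma(e^{1+\gamma}+1/s),
\]
which defines the same measure and is increasing on $(0,\infty)$. The content $\cH^h_\infty$, defined by covers with no restriction on diameters, has the same null sets as $\cH^h$.

By countable subadditivity, we may assume that the closed $2r_0$-neighbourhood $K$ of $E$ is a compact subset of $\Omega$ for some $r_0>0$. Put $g=|Df|\mathbf 1_K$, so that $\int\Phi(g)<\infty$. For $x\in E$ and $0<r\le r_0$, put
\[
\omega(x,r)=\diam f(B(x,r)).
\]
This function is bounded, and it is continuous in $r$.

Fix $\delta\in(0,1)$ with $\dim_{\cH}E<(1-\delta)n$. The points $x\in E$ at which $\omega(x,r)\le r^{1-\delta}$ for all small $r$ form a countable union of sets on which $f$ is $(1-\delta)$-H\"older. Their image has dimension at most $(\dim_{\cH}E)/(1-\delta)<n$, so it is $\cH^h$-null. We discard these points. From now on, every $x\in E$ satisfies
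\begin{equation}\label{rough}
\omega(x,r)>r^{1-\delta}\quad\text{for a sequence of radii } r\to0 .
\end{equation}
Constants $C$ depend only on $n,\lambda,\gamma,\delta$.

\begin{lemma}\label{cover}
Suppose that for every large $t$ there is an integrable function $w_t\ge0$ such that, for $x\in E$ and $0<r\le r_0$,
\begin{equation}\tag{A}
\omega(x,r)\ge tr\quad\Longrightarrow\quad (tr)^n\le\int_{B(x,2r)}w_t .
\end{equation}
Suppose also that
\begin{equation}\tag{B}
\int^\infty\|w_t\|_1\log^\gamma t\;\frac{dt}{t\log t}<\infty .
\end{equation}
Then $\cH^h(f(E))=0$.
\end{lemma}

\begin{proof}
For large $t$ let
\[
E_t=\{x\in E:\ \omega(x,r)\ge tr\text{ for some }r\in[t^{-4/\delta},r_0]\}.
\]
For $x\in E_t$ let $r_x$ be the largest such $r$. Then $r_x\le t^{-1}\diam f(K)\le r_0/10$, so maximality gives $\omega(x,10r_x)<10tr_x$. By the $5r$-lemma there are disjoint balls $B(x_i,2r_i)$, with $r_i=r_{x_i}$, such that the balls $B(x_i,10r_i)$ cover $E_t$. Using $10tr_i\ge t^{-4/\delta}$ and then (A), we get
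\begin{equation}\label{level}
\cH^h_\infty(f(E_t))\le\sum_i h(10tr_i)\le C\log^\gamma t\sum_i(tr_i)^n\le C\|w_t\|_1\log^\gamma t .
\end{equation}

Each interval $I_k=[\exp 2^k,\exp 2^{k+1}]$ has measure $\log 2$ with respect to $dt/(t\log t)$. For large $k$, choose $t_k\in I_k$ at which $\|w_t\|_1\log^\gamma t$ is at most its mean over $I_k$. Then $t_k\le t_{k+1}\le t_k^4$, and (B) and \eqref{level} give
\begin{equation}\label{sum}
\sum_k\cH^h_\infty(f(E_{t_k}))<\infty .
\end{equation}

Let $x\in E$, take a small radius $r$ from \eqref{rough}, and choose $k$ with $t_k\le r^{-\delta}<t_{k+1}$. Then $\omega(x,r)>t_kr$ and $r\ge t_k^{-4/\delta}$, so $x\in E_{t_k}$. Since $k\to\infty$ as $r\to0$, we have $E\subset\bigcup_{k\ge N}E_{t_k}$ for every $N$. By \eqref{sum}, $\cH^h_\infty(f(E))=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Case (M), and hence (ii) and (iii)}
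We use Gehring's device of integrating over spheres \cite{G}, followed by the truncation familiar from the proof of the maximal theorem.

Take $\gamma=\lambda+1$ and $p=n-\frac12$. Then $f\in W^{1,p}_{\rm loc}$. By monotonicity, $\omega(x,r)\le\sum_j\osc_{\partial B(x,\rho)}f_j$ for $r<\rho<2r$. Apply \eqref{morrey} and integrate in $\rho$ to get
\[
r^n\Bigl(\frac{\omega(x,r)}{r}\Bigr)^p\le C_0\int_{B(x,2r)}g^p .
\]
If $\omega(x,r)\ge tr$, the left side is at least $t^pr^n$. For a small constant $c>0$, the set $\{g\le ct\}$ contributes at most $\frac12t^pr^n$ to the right side. Hence (A) holds with
\[
w_t=2C_0\,t^{1/2}g^p\,\mathbf 1_{\{g>ct\}} .
\]
Condition (B) follows from Tonelli's theorem:
\[
\int_e^\infty\|w_t\|_1\log^\lambda t\,\frac{dt}t
=2C_0\int_{\{g>ce\}}g^p\int_e^{g/c}\frac{\log^\lambda t}{t^{1/2}}\,dt\,dy
\le C\int\Phi(g)<\infty .
\]
Here we used $\int_e^Tt^{-1/2}\log^\lambda t\,dt\le CT^{1/2}\log^\lambda T$, which holds for $T\ge e$ and every real $\lambda$. Lemma~\ref{cover} applies. \qed

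\subsection*{Case (i)}
We need a known inequality of Morrey type; see \cite[Section 2.2]{CKK} for general versions and their history. We prove it directly.

\begin{lemma}\label{osc}
Let $\lambda>n-1$, and let $t$ be large in terms of $n$ and $\lambda$. Let $v$ be a continuous $W^{1,1}$ map into $\R$ or $\R^n$, defined near a ball $B$ of radius $r$. If $\diam v(B)\ge tr$, then
\[
(tr)^n\le C(\log t)^{n-1-\lambda}\int_B\Phi(|Dv|).
\]
\end{lemma}

\begin{proof}
By continuity, $|v-v_B|>tr/3$ on a subset of $B$ of positive measure. So \eqref{riesz} gives a point $z\in B$ with
\[
tr\le C\int_B|Dv(y)|\,|y-z|^{1-n}\,dy .
\]
Put $\tau(y)=(tr/|y-z|)^{1/2}$, so that $\tau\ge\sqrt{t/2}$ on $B$. The set $\{|Dv|\le\tau\}$ contributes at most $C\sqrt t\,r$, which is absorbed by the left side. Elsewhere $|Dv|\le\Phi(|Dv|)^{1/n}(\log\tau)^{-\lambda/n}$. By H\"older's inequality,
\[
(tr)^n\le C\int_B\Phi(|Dv|)\cdot\Bigl(\int_B\frac{dy}{|y-z|^n(\log\tau(y))^{\lambda/(n-1)}}\Bigr)^{n-1}.
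\]
In polar coordinates about $z$, the last integral is at most
\[
C\int_{\sqrt{t/2}}^\infty\frac{d\tau}{\tau(\log\tau)^{\lambda/(n-1)}}\le C(\log t)^{1-\lambda/(n-1)}.\qedhere
\]
\end{proof}

Taking $v=f$ shows that (A) holds with
\[
w_t=C(\log t)^{n-1-\lambda}\,\Phi(g).
\]
Condition (B) holds because $\gamma+n-1-\lambda<0$. Lemma~\ref{cover} applies, and the proof of Theorem~\ref{main} is complete. \qed

\section{Supplement: the optimal exponents}

The exponent $\lambda+1$ in (M) is optimal, even for homeomorphisms. Indeed, for each $\gamma>0$ there is a homeomorphism of the cube that has $\Phi(|Df|)\in L^1$ for all $\lambda<\gamma-1$ and maps a set of dimension less than $n$ onto a set of positive $\cH^{h_\gamma}$-measure. See \cite[Proposition 5.1]{HK} and \cite[Section 1]{RZZ}. Without monotonicity, exactly one logarithm is lost.

\begin{theorem}\label{sharp}
Let $\lambda>n-1$. In Theorem~\ref{main}\textup{(i)}, the condition on $\gamma$ can be relaxed to $\gamma\le\lambda$. For every $\gamma>\lambda$ there is a counterexample.
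\end{theorem}

\begin{proof}[Proof for $\gamma=\lambda$]
We keep the reductions of Section 2 and cover in the target, following an idea of Mal\'y and Martio \cite{MM}. Let $U$ be open with $E\subset U\subset\Omega$. Define a finite Borel measure by $\nu(A)=\int_{U\cap f^{-1}(A)}\Phi(g)$.

Given $x\in E$, take a small radius $r$ from \eqref{rough} such that $B=B(x,r)\subset U$ and $\omega(x,r)\le1$. Put
\[
L=\log(1/r),\qquad a=r^{1-\delta/2},\qquad u=a+|f-f(x)|,\qquad v=a\log u .
\]
Almost everywhere on $B$ we have $|Dv|\le(a/u)g\le g$, and so $\Phi(|Dv|)\le(a/u)^n\Phi(g)$. Since $u(x)=a$ and $\max_Bu\ge r^{1-\delta}/2$, we have $\diam v(B)\ge\delta aL/4$ when $r$ is small. Lemma~\ref{osc}, with $t=\delta aL/(4r)\ge r^{-\delta/2}$, gives
\[
L^{\lambda+1}\le C\int_B u^{-n}\,\Phi(g).
\]
As $r\le u\le2$ on $B$, this ball is covered by at most $CL$ sets $\{s/2<u\le s\}$ with $s\in[r,2]$. One of these values of $s$ therefore satisfies
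\[
h(10s)\le Cs^nL^\lambda\le C\,\nu(B(f(x),s)).
\]
Apply the $5r$-lemma to the balls $B(f(x),s)$ so obtained, one for each $x\in E$. This gives $\cH^h_\infty(f(E))\le C\int_U\Phi(g)$. Since $E$ has Lebesgue measure zero, the choice of $U$ makes the right side arbitrarily small.
\end{proof}

\begin{proof}[Counterexample for $\gamma>\lambda$]
Put $t_{-1}=0$ and $t_k=10^{2^k}$ for $k\ge0$. For $2^k\le i<2^{k+1}$, put
\[
a_i=2^{-i}i^{-\gamma/n},\qquad b_i=a_i/t_k .
\]
Let $E$ consist of all sums $\sum_{i\ge1}b_i\epsilon_i$ with digits $\epsilon_i\in\{0,1\}^n$, and let $F$ consist of all sums $\sum_{i\ge1}a_i\epsilon_i$. Since $a_{i+1}\le a_i/2$, partial sums $\sum_{i\le j}a_i\epsilon_i$ with different digits are at least $a_j$ apart in the maximum norm, and $\sum_{i\ge j}a_i\le2a_j$. The same holds for $(b_i)$.

Let $P_k$ be the set of sums $\sum_{i<2^k}b_i\epsilon_i$, and put $\rho_k=2b_{2^k}$. Then $P_0=\{0\}$, and for $k\ge1$ the points of $P_k$ are at least $b_{2^k-1}\ge10\rho_k$ apart. The set $E$ is covered by $2^{n2^k}$ cubes of side $\rho_k\le2\cdot20^{-2^k}$, so $\dim_{\cH}E\le n\log2/\log20<n$.

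Choose a smooth $\psi\colon\R^n\to\R^n$, supported in $[-2,2]^n$, with $\psi(x)=x$ on $[-1,1]^n$. Define
\[
f=\sum_{k\ge0}f_k,\qquad f_k(x)=(t_k-t_{k-1})\sum_{q\in P_k}\rho_k\,\psi\Bigl(\frac{x-q}{\rho_k}\Bigr).
\]
The terms of $f_k$ have disjoint supports, so
\[
|f_k|\le Ca_{2^k},\qquad |Df_k|\le Ct_k,\qquad |\operatorname{spt}f_k|\le Ct_k^{-n}2^{-k\gamma}.
\]
Thus the series converges uniformly and in $W^{1,1}$. Almost every point lies in only finitely many of the supports. If $k$ is the last such index, then $|Df|\le Ct_k$ there. Hence
\[
\int\Phi(|Df|)\le C\sum_k2^{k(\lambda-\gamma)}<\infty .
\]
We have $f_k(\sum_i b_i\epsilon_i)=(t_k-t_{k-1})\sum_{i\ge2^k}b_i\epsilon_i$. Summing over $k$ gives $f(\sum_i b_i\epsilon_i)=\sum_i a_i\epsilon_i$, so $f(E)=F$.

Let $\mu$ be the probability measure on $F$ given by independent uniform digits. If $a_{j+1}<\diam A\le a_j$, then by separation the points of $A\cap F$ have at most $C$ different strings of first $j$ digits. Therefore $\mu(A)\le C2^{-nj}\le Ch(\diam A)$. The mass distribution principle gives $\cH^{h_\gamma}(F)>0$.
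\end{proof}

\subsection*{Dimension one}
The assumption $n\ge2$ is implicit in \cite{RZZ}. For $n=1$, cases (i) and (ii) still follow from Lemma~\ref{cover}. The bound $\omega(x,r)\le\int_{B(x,r)}g$ gives (A) with $w_t=2g\mathbf 1_{\{g>t/4\}}$, and Tonelli's theorem gives (B) for $\gamma=\lambda>0$.

Case (iii) is false for $n=1$, already when $\lambda=0$ and $p=\gamma=1$. Map the middle-thirds Cantor set increasingly onto the symmetric Cantor set whose intervals of generation $j$ have length $2^{-j}/(j+1)$, matching the construction intervals, and extend affinely to the gaps. Both sets are Lebesgue null, so the map and its inverse are absolutely continuous. The second set has positive $\cH^{h_1}$-measure.

\end{document}
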